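\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sets}{\mathcal{S}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\RCAw}{\mathsf{RCA}_0^\omega}
\newcommand{\ACAw}{\mathsf{ACA}_0^\omega}
\newcommand{\ACAp}{\mathsf{ACA}_0^+}
\newcommand{\IHT}{\mathsf{IHT}}
\newcommand{\QFAC}{\mathsf{QF}\text{-}\mathsf{AC}^{1,0}}
\newcommand{\Uidem}{(\mathcal{U}_{\mathrm{idem}})}
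\newcommand{\Uss}{(\mathcal{U}_{\mathrm{ss}})}

\title[Conservativity of idempotent ultrafilters]{A short proof of the conservativity of idempotent ultrafilters in all finite types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Kreuzer showed that adding an idempotent ultrafilter to the higher-order system $\ACAw$ is $\Pi^1_2$-conservative over $\ACAw$ plus the iterated Hindman's theorem.

  We give a short, self-contained proof, which covers all analytical sentences. The functional interpretation, the elimination of extensionality, the normalization of terms and the term model of the original proof are replaced by one definition, that of the Banach--Mazur functionals over a model of second-order arithmetic.
\end{abstract}

\maketitle

In \cite{K15}, building on \cite{K12}, Kreuzer determined the $\Pi^1_2$-consequences of an idempotent ultrafilter in Kohlenbach's higher-order reverse mathematics \cite{Ko05}. This paper gives a simpler proof of his theorem.

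Write $\Uidem$ for the assertion that there is a non-principal idempotent ultrafilter on $\Nat$, write $(\mu)$ for the existence of Feferman's search functional, and write $\IHT$ for the iterated Hindman's theorem. Kreuzer proved that
\begin{itemize}
\item $\Uidem$ implies $(\mu)$ and $\IHT$ over $\RCAw$, and that
\item $\ACAw+(\mu)+\IHT+\Uidem$ is $\Pi^1_2$-conservative over $\ACAw+\IHT$.
\end{itemize}
The second item is the main theorem of \cite{K15}. Its proof eliminates extensionality, applies the functional interpretation, normalizes the extracted terms, and builds partial ultrafilters along their subterms. It then removes $\mu$ by a theorem of Hunter \cite[Theorem~2.5]{Hu08}, which rests on a term model.

We obtain the theorem, for all analytical sentences, from the completeness theorem and the following two facts.
\begin{itemize}
\item A countable model of $\ACA+\IHT$ carries an idempotent ultrafilter $\U$ such that $\{\,k\mid A_k\in\U\,\}$ is in the model whenever the sequence $(A_k)_k$ is (Proposition~\ref{pro:ultra}).
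\item A model of $\RCA$ extends, with no new numbers or sets, to a model of $\RCAw$ that contains \emph{every} type~$2$ functional taking sequences in the model to sequences in the model (Proposition~\ref{pro:bm}).
\end{itemize}
The second fact is the source of the simplification. In a term model one adds what the axioms require and must then analyze the terms to see that no new set has appeared. We admit from the outset all functionals that produce no new sets, and the axioms can then be checked directly.

The closest earlier work besides \cite{K15} is that of Montalb\'an and Shore \cite{MS18}. They work, as Towsner \cite{T14} did for non-principal ultrafilters, in second-order arithmetic with a predicate for the ultrafilter. There they show that an idempotent ultrafilter is conservative over $\ACA+\IHT$ for all second-order sentences. Our first fact is in substance this result, and we prove it with the filters of \cite{K15}. We claim no novelty for it. It does not by itself give Kreuzer's theorem, which concerns all finite types. For that one would have to repeat Hunter's lengthy construction with a further constant; this construction is still the tool used for such results, see \cite{ST26}. The type structure in the second fact is a relativization of Mulry's generalized Banach--Mazur functionals \cite{Mu82}, see also \cite{L05}. We are not aware of an earlier use of it for conservation results.

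Kreuzer's program extraction theorem and his results on strongly summable ultrafilters (Section~\ref{sec:ss}) follow from the same construction.

\section{Logical systems}

The finite types are generated from the type $0$ of numbers by forming $\rho\to\tau$. We put $1:=0\to0$ and $2:=1\to0$. The system $\RCAw$ of \cite{Ko05} is a classical theory with one sort for each type. Its terms are built by application from variables and the constants $0$, $S$, $\Pi$, $\Sigma$ (in all suitable types) and $R_0$. Its atomic formulas are equations of type~$0$, and equality in higher types is defined pointwise. The axioms are
\begin{itemize}
\item the axioms for equality and successor, and the equations
  \[
  \Pi ab=a,\quad \Sigma abc=ac(bc),\quad R_00yz=_0y,\quad R_0(Si)yz=_0z(R_0iyz)i;
  \]
\item extensionality, $a=_\rho b\to Fa=_\tau Fb$, in all types;
\item $\Sigma^0_1$-induction;
\item the schema $\QFAC$, that is
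  $\forall f^1\exists m^0 A(f,m)\to\exists F^2\forall f^1A(f,Ff)$ for quantifier-free $A$.
\end{itemize}
The schemata may contain parameters of any type. Adding $\Pi^0_1$-comprehension gives $\ACAw$. This schema follows from
\[
(\mu)\colon\quad \exists\mu^2\,\forall f^1\,\bigl(\exists m\,f(m)=0\to f(\mu f)=0\bigr).
\]
We write $T_1[\mu]$ for the closed terms that may also contain $\mu$ and the recursor $R_1$, which satisfies the equations of $R_0$ with values of type~$1$.

A function $X^1$ codes the set $\{\,n\mid X(n)=0\,\}$. In this way the language of second-order arithmetic is part of that of $\RCAw$. A formula of $\RCAw$ is \emph{analytical} if all its variables have type $0$ or $1$. In particular, $\Pi^1_2$-sentences are analytical.

\begin{definition}[idempotent ultrafilter]
  Put $X-n:=\{\,m\mid m+n\in X\,\}$. The axiom $\Uidem$ asserts that there is a functional $\U^2$ whose value $\U(X)\in\{0,1\}$ depends only on the set coded by $X$, such that, with $X\in\U$ standing for $\U(X)=0$,
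  \begin{enumerate}[label=(U\arabic*)]
  \item\label{U1} $\U$ is closed under supersets and binary intersections, and its members are unbounded;
  \item\label{U2} $X\in\U$ or $\overline X\in\U$, for every $X$;
  \item\label{U3} if $X\in\U$, then $\{\,n\mid X-n\in\U\,\}\in\U$.
  \end{enumerate}
\end{definition}

Let $\M=(N,\Sets)$ be a model of $\RCA$, where $N$ may be nonstandard. A set, relation, function or sequence of sets is \emph{internal} if it is coded by an element of $\Sets$. The internal functions are closed under composition, primitive recursion and minimization, and a primitive recursion has only one internal solution \cite[Section~II.3]{S09}. The numbers and sets of a model of $\RCAw$ form a model of $\RCA$, its \emph{second-order part}. Since quantifier-free choice recovers a function from its graph, the objects of type~$1$ give exactly the internal functions $N\to N$ of this part.

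\section{Iterated Hindman's theorem}

For a sequence $x=(x_i)_{i\in\Nat}$ of numbers let
\[
\FS_m(x):=\Bigl\{\,\sum_{i\in I}x_i \Bigm| I\text{ finite and non-empty},\ \min I\ge m\,\Bigr\}.
\]

\begin{definition}[\cite{BHS87}]
  $\IHT$ says that every sequence of colorings $c_k\colon\Nat\to2$ admits a strictly increasing sequence $z$ such that each $c_k$ is constant on $\FS_k(z)$.
\end{definition}

The system $\ACAp$, which is $\ACA$ plus the existence of the $\omega$-jump of every set, proves $\IHT$ \cite[Theorem~4.13]{BHS87}. We need this only for the statements about $\ACAp$ and $T_1[\mu]$ in the following two theorems, which are the results to be proved.

\begin{theorem}\label{thm:main}
  The system $\ACAw+(\mu)+\IHT+\Uidem$ is conservative over $\ACAw+\IHT$ for analytical sentences, and so for $\Pi^1_2$-sentences. Each of its theorems in the language of second-order arithmetic is provable in $\ACA+\IHT$, and hence in $\ACAp$.
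\end{theorem}

\begin{theorem}[program extraction]\label{thm:pe}
  Suppose that $\ACAw+(\mu)+\IHT+\Uidem$ proves a $\Pi^1_2$-sentence $\forall f\,\exists g\,A(f,g)$. Then one can effectively find a term $t\in T_1[\mu]$ for which $\forall f\,A(f,tf)$ is true.
\end{theorem}

Given a countable model of $\ACA+\IHT$, the argument has three steps.
\begin{enumerate}
\item We construct an idempotent ultrafilter on its sets (Section~\ref{sec:ultra}).
\item Independently of this, we add the higher types (Section~\ref{sec:model}).
\item We observe that $\mu$ and the ultrafilter are among the objects of type~$2$.
\end{enumerate}

\section{Amenable ultrafilters}\label{sec:ultra}

As in \cite{K15}, we associate with a sequence $x$ of positive numbers the filter
\[
\F(x):=\{\,X\mid\exists m\ \FS_m(x)\subseteq X\,\}.
\]
We do not require $x$ to be increasing. Clearly $\F(x)$ satisfies \ref{U1}, and $X\in\F(x)$ is an arithmetical property of $X$ and $x$. We say that $\F(x)$ \emph{decides} $X$ if it contains $X$ or $\overline X$.

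The next lemma corresponds to the extension step in \cite[Section~3]{K15}. Its proof is the usual passage between finite sums and finite unions through binary expansions, cf.\ \cite[Chapter~5]{HS12}.

\begin{lemma}[$\ACA+\IHT$]\label{lem:refine}
  For every sequence $x$ of positive numbers and every sequence $(A_k)_k$ of sets there is a sequence $y$ of positive numbers such that $\F(y)$ includes $\F(x)$ and decides each $A_k$.
\end{lemma}
\begin{proof}
  Define $h\colon\Nat\to\Nat$ by $h\bigl(\sum_{i\in I}2^i\bigr):=\sum_{i\in I}x_i$ for finite $I$. By $\IHT$ there is an increasing sequence $z$ of positive numbers such that $\F(z)$ decides all the sets $h^{-1}(A_k)$ and $2^k\Nat$. Any $2^k$ numbers have a non-empty subsum divisible by $2^k$, because two of their $2^k+1$ initial sums are congruent modulo $2^k$. So the complement of $2^k\Nat$ is not in $\F(z)$, and therefore $2^k\Nat\in\F(z)$.

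  In particular, each $2^k$ divides almost all $z_j$. Passing to a subsequence can only enlarge $\F(z)$, so we may assume that $2^{z_j}$ divides $z_{j+1}$ for all $j$. Then no power of $2$ occurs in the binary expansions of two different $z_j$. For $y_j:=h(z_j)$ it follows that $\FS_m(y)$ is the image of $\FS_m(z)$ under $h$. Hence
  \[
  X\in\F(y)\iff h^{-1}(X)\in\F(z).
  \]
  Thus $\F(y)$ decides each $A_k$. If $\FS_k(x)\subseteq X$, then $h^{-1}(X)\supseteq2^k\Nat\setminus\{0\}\in\F(z)$, and so $X\in\F(y)$.
\end{proof}

\begin{definition}
  Let $\M=(N,\Sets)$ be a model of $\RCA$. A family $\U\subseteq\Sets$ is \emph{amenable} if $\{\,k\in N\mid A_k\in\U\,\}$ is internal for every internal sequence $(A_k)_{k\in N}$ of sets.
\end{definition}

\begin{proposition}[cf.\ \cite{MS18}]\label{pro:ultra}
  For every countable model $\M=(N,\Sets)$ of $\ACA+\IHT$ there is an amenable $\U\subseteq\Sets$ that satisfies \ref{U1}--\ref{U3} for the sets in $\Sets$.
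\end{proposition}
\begin{proof}
  List the internal sequences of sets as $(A^s_k)_{k\in N}$, where $s$ ranges over the standard natural numbers. Put $x^0_i:=2^i$, and obtain $x^{s+1}$ by applying Lemma~\ref{lem:refine} in $\M$ to $x^s$ and $(A^s_k)_k$. Let $\U:=\bigcup_s\F(x^s)$, with the filters computed in $\M$.

  The filters form a chain, so \ref{U1} holds. Every set in $\Sets$ is decided at some stage, so \ref{U2} holds. Since $\F(x^{s+1})$ decides $A^s_k$ and $\U$ contains no set together with its complement, we have
  \[
  A^s_k\in\U\iff A^s_k\in\F(x^{s+1})\qquad\text{for all }k\in N.
  \]
  For fixed $s$ the right-hand side is arithmetical in internal parameters. So $\U$ is amenable.

  For \ref{U3} let $X\in\U$, say $\FS_m(x^s)\subseteq X$. The set $Y:=\{\,n\mid X-n\in\U\,\}$ is internal by amenability. If $n\in\FS_m(x^s)$ and $l$ exceeds the indices in a sum witnessing this, then $\FS_l(x^s)\subseteq X-n$, and so $n\in Y$. Hence $\FS_m(x^s)\subseteq Y$, and $Y\in\U$.
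\end{proof}

\section{Model theory}\label{sec:model}

Let $\M=(N,\Sets)$ be any model of $\RCA$. A map $F$ from the internal functions $N\to N$ to $N$ is a \emph{Banach--Mazur functional} over $\M$ if $n\mapsto F(\lambda m.\,g(n,m))$ is internal for every internal $g\colon N^2\to N$. The map $F$ need not be definable in $\M$.

\begin{proposition}\label{pro:bm}
  $\M$ is the second-order part of a model $\D$ of $\RCAw$ in which every Banach--Mazur functional over $\M$ is an object of type~$2$.
\end{proposition}

For the proof we define, by recursion on the type $\rho$, a set $D_\rho$ together with a class of \emph{admissible} sequences in $D_\rho$. All sequences are indexed by $N$.

\begin{definition}\label{def:adm}\mbox{}
  \begin{itemize}
  \item $D_0:=N$. A sequence in $D_0$ is admissible if it is internal.
  \item A sequence $(F_n)_n$ of maps $D_\rho\to D_\tau$ is admissible if $\bigl(F_{r(n)}(a_n)\bigr)_n$ is admissible for every internal $r\colon N\to N$ and every admissible $(a_n)_n$ in $D_\rho$. The set $D_{\rho\to\tau}$ consists of the maps that occur in an admissible sequence.
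  \end{itemize}
\end{definition}

The definition has four immediate consequences.
\begin{enumerate}[label=(\alph*)]
\item\label{a} If $(a_n)_n$ is admissible and $r$ is internal, then $(a_{r(n)})_n$ is admissible. This holds because internal functions are closed under composition.
\item\label{b} Constant sequences in $D_\rho$ are admissible. Take $r$ constant in \ref{a}.
\item\label{c} If $(F_n)_n$ and $(a_n)_n$ are admissible and of matching types, then $(F_na_n)_n$ is admissible. Take $r$ to be the identity in Definition~\ref{def:adm}.
\item\label{d} Let $t[v,m_1,\dots,m_l]$ be an expression of type $0$, built by application from fixed elements of the sets $D_\rho$, a variable $v$ and number variables $m_j$. If $(a_n)_n$ is admissible and of the type of $v$, then $(n,\vec m)\mapsto t[a_n,\vec m]$ is internal. To see this, let $p$ range over the codes of tuples $(p_0,\dots,p_l)$. By \ref{a}--\ref{c} the sequence $p\mapsto t[a_{p_0},p_1,\dots,p_l]$ is admissible in $D_0$.
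\end{enumerate}

Call a map $\Phi\colon D_{\rho_1}\times\dots\times D_{\rho_k}\to D_\tau$ \emph{sequential} if applying it termwise to $k$ admissible sequences always gives an admissible sequence.

\begin{lemma}\label{lem:curry}
  For every sequential $\Phi$ there is an $F\in D_{\rho_1\to\dots\to\rho_k\to\tau}$ such that $Fa_1\cdots a_k=\Phi(a_1,\dots,a_k)$ for all arguments.
\end{lemma}
\begin{proof}
  We use induction on $k$, the case $k=0$ being trivial. For $k>0$ let $\Phi'(\vec a)$ be the map $b\mapsto\Phi(\vec a,b)$ from $D_{\rho_k}$ to $D_\tau$. Let $(\vec a_n)_n$ be a tuple of admissible sequences. For internal $r$ and admissible $(b_n)_n$ the sequence
  \[
  n\mapsto\Phi'(\vec a_{r(n)})(b_n)=\Phi(\vec a_{r(n)},b_n)
  \]
  is admissible by \ref{a} and the hypothesis. This says that $(\Phi'(\vec a_n))_n$ is admissible. By \ref{b} it follows that $\Phi'$ takes its values in $D_{\rho_k\to\tau}$. So $\Phi'$ is a sequential map of $k-1$ arguments, and the induction hypothesis applies.
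\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:bm}]
  Let $\D$ consist of the sets $D_\rho$ with ordinary application.

  \emph{Types $1$ and $2$.} The elements of $D_1$ are internal by \ref{d}. Conversely, internal functions are sequential and so lie in $D_1$ by Lemma~\ref{lem:curry}. If $(f_n)_n$ is admissible in $D_1$, then $(n,m)\mapsto f_n(m)$ is internal by \ref{d}. Hence every Banach--Mazur functional is sequential and lies in $D_2$.

  \emph{Constants.} Zero and successor are those of $\M$. The maps $(a,b)\mapsto a$ and $(a,b,c)\mapsto ac(bc)$ are sequential, the latter by \ref{c}. So Lemma~\ref{lem:curry} provides $\Pi$ and $\Sigma$.

  For $y\in N$ and $z\in D_{0\to0\to0}$ the function $(u,i)\mapsto zui$ is internal by \ref{d}. Put $R(i,y,z):=g(i)$, where $g$ is the unique internal function with $g(0)=y$ and $g(i+1)=z(g(i))i$. Let $(i_n)_n$, $(y_n)_n$, $(z_n)_n$ be admissible. Then $(n,u,i)\mapsto z_nui$ is internal by \ref{d}, so there is an internal $G$ with
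  \[
  G(n,0)=y_n,\qquad G(n,i+1)=z_n(G(n,i))i.
  \]
  By uniqueness $R(i_n,y_n,z_n)=G(n,i_n)$, which is an internal function of $n$. Thus $R$ is sequential, and Lemma~\ref{lem:curry} provides $R_0$. Again by uniqueness, the arithmetic operations defined from $R_0$ are those of $\M$. So the second-order part of $\D$ is $\M$.

  \emph{Axioms.} The axioms for equality and for the constants hold by construction. The objects of higher type are actual maps, so $=_\rho$ is the identity on $D_\rho$ and extensionality holds. By \ref{d}, a quantifier-free formula with parameters from $\D$ defines an internal relation on $N$. Hence $\Sigma^0_1$-induction in $\D$ follows from $\Sigma^0_1$-induction in $\M$.

  Finally, suppose that $\D\models\forall f^1\exists m^0A(f,m)$ with $A$ quantifier-free. Let $F(f)$ be the least element of the internal set $\{\,m\mid A(f,m)\,\}$. For admissible $(f_n)_n$ the relation $\{\,(n,m)\mid A(f_n,m)\,\}$ is internal by \ref{d}, so $n\mapsto F(f_n)$ is internal by minimization. Thus $F$ is sequential and lies in $D_2$. This proves $\QFAC$.
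\end{proof}

\begin{theorem}\label{thm:model}
  Every countable model $\M$ of $\ACA+\IHT$ is the second-order part of a model of $\ACAw+(\mu)+\IHT+\Uidem$.
\end{theorem}
\begin{proof}
  Take $\U$ from Proposition~\ref{pro:ultra} and $\D$ from Proposition~\ref{pro:bm}. For internal $f$ put
  \[
  \mu(f):=\begin{cases}\min f^{-1}(0)&\text{if }f^{-1}(0)\ne\emptyset,\\0&\text{otherwise,}\end{cases}
  \qquad
  \chi_\U(f):=\begin{cases}0&\text{if }f^{-1}(0)\in\U,\\1&\text{otherwise.}\end{cases}
  \]
  Both are Banach--Mazur functionals, the first by arithmetical comprehension and the second by amenability. So they belong to $\D$, where they witness $(\mu)$ and $\Uidem$. Now $\Pi^0_1$-comprehension follows from $(\mu)$, and $\IHT$ holds in $\D$ because it holds in $\M$.
\end{proof}

This already settles the case of sentences of second-order arithmetic. An analytical sentence may in addition contain constants of higher type. The following routine lemma shows that they make no difference.

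\begin{lemma}\label{lem:abs}
  Let $\D,\E\models\RCAw$ have the same numbers, zero and successor, and let every type~$1$ function of $\D$ be one of $\E$. Then a quantifier-free analytical formula with parameters from $\D$ has the same truth value in $\D$ and $\E$.
\end{lemma}
\begin{proof}
  Relate objects of $\D$ to objects of $\E$ as follows. In type $0$ let $\sim$ be equality. In higher types let $F\sim G$ mean that $a\sim b$ implies $Fa\sim Gb$. In the types $1$ and $0\to0\to0$ this says that $F$ and $G$ give the same function.

  The two interpretations of each constant are related. For $0,S,\Pi,\Sigma$ this is immediate. For $R_0$, let $z\sim z'$. The function $\lambda i.\,R_0iyz$ of $\D$ belongs to $\E$ and satisfies the recursion equations of $\lambda i.\,R_0iyz'$, so the two agree by induction in $\E$. Application preserves $\sim$. Hence each term of type $0$ in the formula has the same value in both models.
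\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $A$ be an analytical sentence that $\ACAw+\IHT$ does not prove. By the completeness theorem, $A$ fails in a countable model $\E$ of this theory. The second-order part $\M$ of $\E$ satisfies $\ACA+\IHT$. Let $\D$ be the model that Theorem~\ref{thm:model} gives for $\M$. Then $\D$ and $\E$ have the same numbers and the same type~$1$ functions. By Lemma~\ref{lem:abs} and induction on formulas, $A$ fails in $\D$. So $\ACAw+(\mu)+\IHT+\Uidem$ does not prove $A$.

  If $A$ is a second-order sentence that $\ACA+\IHT$ does not prove, apply Theorem~\ref{thm:model} directly to a countable model of $\ACA+\IHT+\neg A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pe}]
  The Turing jump is definable from $\mu$. Iterating it with $R_1$ gives the $\omega$-jump $J$, and a second use of $R_1$ gives $(n,f)\mapsto J^n(f)$. By Kleene's normal form theorem there is thus a term $u\in T_1[\mu]$ such that $uf\langle n,e\rangle$ is the $e$-th function computable in $J^n(f)$ whenever that function is total.

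  Fix $f$. The sets computable in some $J^n(f)$ form a countable $\omega$-model of $\ACAp$, and so of $\IHT$. The model that Theorem~\ref{thm:model} gives for it satisfies $A(f,g)$ for some $g$, and this $g$ has the form $ufp$ for a number $p$. As $A$ has only number quantifiers, $A(f,g)$ is true, by Lemma~\ref{lem:abs} with $\E$ the full type structure. Hence $\forall f\,\exists p\,A(f,ufp)$ is true.

  Removing the number quantifiers with $\mu$, we find $v\in T_1[\mu]$ such that $A(f,ufp)$ is equivalent to $vfp=0$. Then $t:=\lambda f.\,uf(\mu(vf))$ is as required.
\end{proof}

\begin{remark}
  The term $t$ is an unbounded search and depends only on $A$. The given proof serves to show that the search succeeds. For $\Pi^1_2$-theorems of $\ACAp$, Montalb\'an and Shore \cite{MS18} show that a fixed number of $\omega$-jumps suffices.
\end{remark}

\section{Strongly summable ultrafilters}\label{sec:ss}

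The axiom $\Uss$ results from $\Uidem$ by replacing \ref{U3} with the following condition: for each $X\in\U$ there is a strictly increasing sequence $w$ such that $\FS_0(w)\subseteq X$ and $\FS_0(w)\in\U$. The ultrafilter constructed above already has this property, so we also recover the results of \cite[Section~5]{K15}.

\begin{theorem}
  Theorems~\ref{thm:main} and~\ref{thm:pe} remain valid when $\Uss$ is added to $\Uidem$.
\end{theorem}
\begin{proof}
  Suppose that, in Lemma~\ref{lem:refine}, each term of $x$ exceeds the sum of the preceding terms. Then $h$ is strictly increasing. Since $z_0+\dots+z_j<2^{z_j}\le z_{j+1}$, we get
  \[
  y_0+\dots+y_j=h(z_0+\dots+z_j)<y_{j+1},
  \]
  so $y$ has the same property. The proof of Proposition~\ref{pro:ultra} starts from $x^0_i=2^i$, so all the $x^s$ are strictly increasing. Each $X\in\U$ includes some $\FS_m(x^s)\in\U$, and we take $w_i:=x^s_{m+i}$. Thus the model of Theorem~\ref{thm:model} satisfies $\Uss$.
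\end{proof}

\subsection*{Concluding remarks}

It was left open in \cite{K15} whether $\ACAw$ with a non-principal ultrafilter is conservative over Towsner's system $\ACA+\exists\mathfrak U$ \cite{T14}, in which the ultrafilter is a predicate $\mathfrak U$ on sets. In that system arithmetical comprehension applies to formulas containing $\mathfrak U$, so $\mathfrak U$ is amenable in every model. By Proposition~\ref{pro:bm} every model therefore extends to a model of $\ACAw+(\mu)$ with the same numbers and sets in which $\mathfrak U$ is an object of type~$2$. So conservativity holds, also for sentences that mention $\mathfrak U$, if the predicate is read as a constant for the ultrafilter.

Our argument is semantic. In contrast to the proof-theoretic steps of \cite{K15}, it does not describe an explicit transformation of proofs.

\begin{thebibliography}{99}

\bibitem{BHS87}
A.~R. Blass, J.~L. Hirst, and S.~G. Simpson, \emph{Logical analysis of some theorems of combinatorics and topological dynamics}, Logic and combinatorics, Contemp. Math., vol.~65, Amer. Math. Soc., 1987, pp.~125--156.

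\bibitem{HS12}
N.~Hindman and D.~Strauss, \emph{Algebra in the Stone-\v{C}ech compactification}, 2nd ed., de Gruyter, 2012.

\bibitem{Hu08}
J.~Hunter, \emph{Higher-order reverse topology}, Ph.D. thesis, University of Wisconsin--Madison, 2008.

\bibitem{Ko05}
U.~Kohlenbach, \emph{Higher order reverse mathematics}, Reverse mathematics 2001, Lect. Notes Log., vol.~21, Assoc. Symbol. Logic, 2005, pp.~281--295.

\bibitem{K12}
A.~P. Kreuzer, \emph{Non-principal ultrafilters, program extraction and higher-order reverse mathematics}, J. Math. Log. \textbf{12} (2012), no.~1; arXiv:1109.4277.

\bibitem{K15}
A.~P. Kreuzer, \emph{On idempotent ultrafilters in higher-order reverse mathematics}, J. Symb. Log. \textbf{80} (2015), no.~1, 179--193; arXiv:1208.1424.

\bibitem{L05}
J.~R. Longley, \emph{Notions of computability at higher types I}, Logic Colloquium 2000, Lect. Notes Log., vol.~19, Assoc. Symbol. Logic, 2005, pp.~32--142.

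\bibitem{MS18}
A.~Montalb\'an and R.~A. Shore, \emph{Conservativity of ultrafilters over subsystems of second order arithmetic}, J. Symb. Log. \textbf{83} (2018), no.~2, 740--765.

\bibitem{Mu82}
P.~S. Mulry, \emph{Generalized Banach--Mazur functionals in the topos of recursive sets}, J. Pure Appl. Algebra \textbf{26} (1982), 71--83.

\bibitem{ST26}
S.~Sanders and D.~Taranovsky, \emph{Numerical choice, Riemann integration, and Reverse Mathematics}, preprint, 2026, arXiv:2606.01420.

\bibitem{S09}
S.~G. Simpson, \emph{Subsystems of second order arithmetic}, 2nd ed., Cambridge University Press, 2009.

\bibitem{T14}
H.~Towsner, \emph{Ultrafilters in reverse mathematics}, J. Math. Log. \textbf{14} (2014), no.~1; arXiv:1109.3902.

\end{thebibliography}

\end{document}
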